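\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}

\begin{document}

\title[Relative eta invariant and the index formula]
{Relative eta invariant and the index formula for non-compact boundaries: a direct proof}
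\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi proved an Atiyah--Patodi--Singer formula for cobordisms between non-compact spin manifolds of uniformly positive scalar curvature, with a relative eta invariant as the boundary term. We give a short proof by differentiating a cut-off heat supertrace. Apart from textbook facts, it needs one estimate, which comes from Duhamel's principle. It uses no spectral flow, no relative index theorem and no index theorem for compact manifolds with boundary. The hypothesis of bounded sectional curvature is removed, and the two ends of the cobordism need not be diffeomorphic.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The theorem of Atiyah--Patodi--Singer \cite{APS} computes the index of a Dirac operator on a compact manifold with boundary as a characteristic integral corrected by the eta invariant of the boundary. With the Lichnerowicz formula, it makes eta invariants a tool for distinguishing metrics of positive scalar curvature (PSC), as in the work of Botvinnik--Gilkey \cite{BG}.

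A non-compact boundary has no eta invariant in general. Index formulas for such boundaries were obtained by Fox--Haskell \cite{FH} and Braverman--Shi \cite{BS}, for Dirac operators perturbed by a potential that makes the spectrum discrete. In the spirit of the relative index theory of Gromov--Lawson \cite{GL} and Bunke \cite{Bunke}, Shi \cite{Shi22} defined a relative eta invariant for two operators that coincide at infinity. In \cite{Shi24} he proved that it is the boundary term of an index formula for the spin Dirac operator, when the boundary has uniformly PSC and bounded sectional curvature. The boundary operators may then have continuous spectrum. This formula is the central theorem of \cite{Shi24}, and our purpose is to give it a simpler proof.

\subsection{Summary of the main results}

Let $M_0$ and $M_1$ be complete odd-dimensional spin manifolds which coincide outside compact sets. A \emph{cobordism} $W$ between them is required to be a product near its boundary and outside a compact set. Its \emph{elongation} $\tW$ is obtained by attaching half-cylinders to the boundary (cf.\ Definition~\ref{D:cob}).

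\begin{theorem}[cf.\ Theorem~\ref{T:index}]\label{T:intro}
Suppose that $M_0$ and $M_1$ have uniformly PSC. Let $W$ be a cobordism between them, and let $F$ be a unitary flat bundle over $W$. Denote by $A_0$, $A_1$ and $D$ the spin Dirac operators of $M_0$, $M_1$ and $\tW$, twisted by $F$. Then the relative eta invariant $\eta(A_1,A_0)$ is defined, and
\[
\ind D^+=\rank F\int_W\hat A(W)+\frac12\,\eta(A_1,A_0).
\]
\end{theorem}

For two metrics of bounded sectional curvature on the same manifold, this is \cite[Theorems~1.2 and~4.5]{Shi24} when $F$ is the trivial line bundle, and \cite[Corollary~4.14]{Shi24} for general $F$. The removal of the curvature bound is raised as a problem in the introduction of that paper.

Shi's proof has four stages. The relative index theorem reduces the problem to a path of metrics. The index is identified with a spectral flow; this takes a comparison of spinor bundles, Riesz continuity, a genericity argument, a finite-dimensional stabilization and an adiabatic estimate. The spectral flow is computed from the variation formula of \cite{Shi22}. Finally, the local term is identified by the compact Atiyah--Patodi--Singer theorem.

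The proof below has none of these stages, and it takes only definitions from \cite{Shi22,Shi24}. For a cut-off function $\phi$ on $\tW$ one has
\begin{equation}\label{E:intro}
\frac{d}{dt}\Str\big(\phi e^{-tD^2}\big)=\frac12\Str\big([D,\phi]De^{-tD^2}\big).
\end{equation}
Integrate over $0<t<\infty$ and let $\phi\to1$. The left side gives the index minus the $\hat A$-integral. On the right side we replace $D$ by the Dirac operators of the cylinders $\RR\times M_j$, and separation of variables gives $\frac12\eta(A_1,A_0)$. The replacement costs at most a constant times $\|d\phi\|_\infty$, which can be made arbitrarily small because $\tW$ is complete.

Most of the ingredients have a history. Identities of the type \eqref{E:intro} underlie the index theorems of Callias \cite{Callias} and Niemi--Semenoff \cite{NS}, Melrose's proof of the Atiyah--Patodi--Singer theorem \cite{Melrose}, and its end-periodic version by Mrowka--Ruberman--Saveliev \cite{MRS}. See also Hochs--Wang \cite{HW} for a contribution from infinity on warped product ends. The use of cut-off functions with small gradient goes back to Gaffney \cite{Gaffney}. Trace estimates for operators that differ on a \emph{compact} set are due to Bunke \cite{Bunke} and, without curvature bounds, to Carron \cite{Carron}. Duhamel's principle is combined with finite propagation speed for this purpose in \cite[Section~3.2]{Shi22}. What we add is that the estimate persists, integrably in time, when the operators differ along a \emph{half-infinite tube} (Lemma~\ref{L:compare}(b)), and that this suffices to handle a non-compact boundary.

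Since $M_0$ and $M_1$ may have different topology, Theorem~\ref{T:intro} applies to the trace of a surgery. This yields Shi's result on odd-dimensional connected sums \cite[Theorem~5.8]{Shi24} without a gluing formula and without bounded geometry (cf.\ Theorem~\ref{T:sum}). We do not revisit the spectral flow formula of \cite{Shi24} or its other applications.

\subsection{Organization of the paper}

Section~\ref{S:heat} lists the standard facts we use, proves the comparison estimate and defines the relative eta invariant. Section~\ref{S:index} proves Theorem~\ref{T:intro}. Section~\ref{S:sum} contains the application to connected sums.

\section{Heat operators and the relative eta invariant}\label{S:heat}

In this section, we compare the heat operators of two Dirac operators which agree on an open set. As a first consequence, the relative eta function exists without curvature bounds.

\subsection{Dirac operators on complete manifolds}

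All manifolds are complete, Riemannian and spin, and may be disconnected. A \emph{Dirac operator} is a spin Dirac operator twisted by a unitary flat bundle $F$. Clifford multiplication is written $\cl(\cdot)$, so that $[D,\phi]=\cl(d\phi)$. We write $\|\cdot\|$ for the operator norm on $L^2$, $\|\cdot\|_1$ for the trace norm, and $\one_B$ for multiplication by the indicator function of a Borel set $B$. The positive constants $C,c$ may change from line to line.

Let $D$ be a Dirac operator on a manifold $Y$ without boundary, and let $f$ be a Schwartz function on $\RR$. We use four standard facts.

\smallskip
\noindent\textbf{(F1)} \emph{Finite propagation speed} \cite{Chernoff,CGT}. The operators $D$ and $D^2$ are essentially self-adjoint on compactly supported smooth sections, and $e^{i\tau D}$ propagates with speed at most one. By Fourier inversion,
\[
\|\one_Bf(D)\one_\Omega\|\le\frac1{2\pi}\int_{|\tau|\ge d}|\hat f(\tau)|\,d\tau
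\qquad\text{if }\dist(B,\Omega)\ge d.
\]

\smallskip
\noindent\textbf{(F2)} \emph{Local trace estimate.} Let $L$ be a differential operator of order at most one whose coefficients have compact support in an open set $B$. With $m=\dim Y+2$,
\[
\|Lf(D)\one_\Omega\|_1\le C\big(\|\one_Bf(D)\one_\Omega\|+\|\one_BD^mf(D)\one_\Omega\|\big),
\]
where $C$ depends only on $L$ and on the geometric data over $B$. Indeed, by the interior elliptic estimate for $D^m$, the right side bounds the norm of $Lf(D)\one_\Omega$ as a map into the $H^{m-1}$-sections supported in a fixed compact set. The inclusion of this space into $L^2$ is of trace class, because $m-1>\dim Y$.

In particular, $\one_Kf(D)$ and $f(D)\one_K$ are of trace class for relatively compact $K$. Traces of such localized operators are computed by integrating the smooth kernel of $f(D)$ along the diagonal.

\smallskip
\noindent\textbf{(F3)} \emph{Small time asymptotics} \cite[Theorems~2.30 and~4.1]{BGV}. As $t\to0$, the kernel of $De^{-tD^2}$ on the diagonal has a locally uniform asymptotic expansion in integer powers of $t^{1/2}$. If $\dim Y$ is even, the local index theorem gives
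\[
\lim_{t\to0}\Str\big(\phi e^{-tD^2}\big)=\rank F\int_Y\phi\,\hat A(Y),\qquad\phi\in C_c^\infty(Y).
\]
These statements are local, and pass from closed to complete manifolds by finite propagation speed.

\smallskip
\noindent\textbf{(F4)} \emph{Spectral gap} \cite[Sections~2 and~3]{GL}. If $Y$ has uniformly PSC, then $D$ is invertible by the Lichnerowicz formula. If $Y$ has uniformly PSC outside a compact set, then $D$ is Fredholm: its kernel is finite-dimensional, and its non-zero spectrum is bounded away from $0$.

\subsection{A comparison estimate}

Let $D$ be a Fredholm Dirac operator on $Y$, and let $D'$ be an invertible Dirac operator on $Y'$. Let $T\subset Y'$ be closed. Suppose that $Y'\setminus T$ is identified with an open subset of $Y$, compatibly with the metrics, bundles and operators.

\begin{lemma}\label{L:compare}
Let $\Omega\subset Y'$ be a Borel set with $\dist(\Omega,T)\ge3$. Assume that either
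\begin{enumerate}
\item[(a)] $T$ is compact; or
\item[(b)] $Y'=\RR\times M$ with product structures, $T=[0,\infty)\times K$ with $K$ compact, and the coordinate $u$ of $\RR$ is bounded above on $\Omega$.
\end{enumerate}
Then, for all $t>0$,
\[
\big\|\one_\Omega\big(De^{-tD^2}-D'e^{-tD'^2}\big)\one_\Omega\big\|_1\le Ce^{-c(t+1/t)}.
\]
\end{lemma}

\begin{proof}
Choose a smooth $J:Y'\to[0,1]$ with $J=0$ where $\dist(\cdot,T)\le1/4$ and $J=1$ where $\dist(\cdot,T)\ge1$. In case (b), take $J$ independent of $u$ for $u\ge0$. Extended by zero, $J$ is also a smooth function on $Y$. The operator $L=[D'^2,J]$ has order one and is supported where $1/4\le\dist(\cdot,T)\le1$. We claim that
\begin{equation}\label{E:source}
\big\|Le^{-sD'^2}\one_\Omega\big\|_1\le Ce^{-c(s+1/s)},\qquad s>0.
\end{equation}

Let $\dist(B,\Omega)\ge d\ge1$, and fix an integer $l\ge0$. By (F1), the norm of $\one_BD'^le^{-sD'^2}\one_\Omega$ is at most $Cs^{-l/2}e^{-d^2/(8s)}$. Since $D'$ is invertible, it is also at most $Cs^{-l/2}e^{-cs}$. Take the geometric mean of the two bounds and use $d^2/s+s\ge d+\frac12(s+1/s)$. After decreasing $c$ to absorb the power of $s$, we get
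\begin{equation}\label{E:offdiag}
\big\|\one_BD'^le^{-sD'^2}\one_\Omega\big\|\le Ce^{-cd}e^{-c(s+1/s)},
\end{equation}
with constants independent of $B$, $d$ and $s$.

Now put $B=\{\dist(\cdot,T)<2\}$. In case (a), the claim follows at once from (F2) and \eqref{E:offdiag}. In case (b), choose $\zeta\in C_c^\infty((-1,1))$ whose integer translates sum to $1$, and put
\[
L_k=\zeta(u-k)L,\qquad B_k=B\cap\{|u-k|<1\}.
\]
Then $L=\sum_{k\ge-1}L_k$, and $L_k$ has compact support in $B_k$. The pairs $(L_k,B_k)$ with $k\ge1$ are translates of one another, so (F2) holds for all $k$ with a single constant. Moreover, $\dist(B_k,\Omega)\ge\max(1,k-C)$, because $u$ is bounded above on $\Omega$. Hence $\|L_ke^{-sD'^2}\one_\Omega\|_1\le Ce^{-ck}e^{-c(s+1/s)}$. Summing over $k$ proves \eqref{E:source}.

For $w\in L^2$, put $v(s)=e^{-sD'^2}\one_\Omega w$. The section $Jv(s)$ over $Y$ has initial value $\one_\Omega w$ and satisfies $(\p_s+D^2)Jv=Lv$. For $s>0$ it lies in the domain of $D^2$, by \eqref{E:source} and (F1). Duhamel's principle therefore gives
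\[
Je^{-tD'^2}\one_\Omega-e^{-tD^2}\one_\Omega=\int_0^te^{-(t-s)D^2}Le^{-sD'^2}\one_\Omega\,ds.
\]
Apply $\one_\Omega D$ to both sides. Since $J=1$ near $\Omega$, the left side becomes the operator in the statement, up to sign. Since $D$ is Fredholm, $\|De^{-\tau D^2}\|\le C\tau^{-1/2}e^{-c\tau}$ for $\tau>0$. By \eqref{E:source}, the trace norm in question is at most
\[
C\int_0^t(t-s)^{-1/2}e^{-c(t-s)}e^{-c(s+1/s)}\,ds\le2C\,t^{1/2}e^{-c(t+1/t)}.
\]
Decreasing $c$ once more proves the lemma.
\end{proof}

\subsection{The relative eta invariant}\label{SS:eta}

Let $A_0,A_1$ be Dirac operators on odd-dimensional manifolds $M_0,M_1$ without boundary and with uniformly PSC. Suppose that they \emph{coincide at infinity}: there are compact sets $K_j\subset M_j$ such that all data agree on
\[
M':=M_0\setminus K_0=M_1\setminus K_1.
\]
Let $r$ be the distance to $K_j$ in $M_j$. On $M'$ it does not depend on $j$, since it is the length of a shortest geodesic that runs out of $M'$. As in \cite{Bunke,Shi22}, both operators act on $L^2(K_0)\oplus L^2(K_1)\oplus L^2(M')$, by zero on the extra summand. Put
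\[
H_t=A_1e^{-tA_1^2}-A_0e^{-tA_0^2}.
\]
By Lemma~\ref{L:compare}(a),
\begin{equation}\label{E:tail}
\big\|\one_{\{r\ge3\}}H_t\one_{\{r\ge3\}}\big\|_1\le Ce^{-c(t+1/t)}.
\end{equation}
The remaining blocks of $H_t$ are of trace class by (F2), with trace norm $O(e^{-ct})$ as $t\to\infty$. So $H_t$ is of trace class, and $\Tr H_t$ decays exponentially. This trace is the integral of the difference of the pointwise traces of the two kernels, so it does not depend on how the bundles are identified over $M'$.

By \eqref{E:tail} and (F3), $\Tr H_t$ has an expansion in integer powers of $t^{1/2}$ as $t\to0$. Therefore the \emph{relative eta function}
\begin{equation}\label{E:etafunc}
\eta(z;A_1,A_0)=\frac1{\Gamma((z+1)/2)}\int_0^\infty t^{(z-1)/2}\Tr H_t\,dt
\end{equation}
converges for large $\Re z$ and continues meromorphically to the plane.

\begin{definition}[Shi \cite{Shi22}]
If \eqref{E:etafunc} is regular at $z=0$, its value there is the \emph{relative eta invariant} $\eta(A_1,A_0)$.
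\end{definition}

\begin{remark}\label{R:eta}
Suppose that $\int_\varepsilon^\infty t^{-1/2}\Tr H_t\,dt$ has a finite limit as $\varepsilon\to0$. Then the expansion of $\Tr H_t$ contains no negative power of $t$, since the leading one would make this integral diverge. Thus \eqref{E:etafunc} converges absolutely for $\Re z>-1$, it is regular at $0$, and
\[
\eta(A_1,A_0)=\int_0^\infty(\pi t)^{-1/2}\Tr H_t\,dt.
\]
The existence of the limit will come out of the proof of the index formula.
\end{remark}

\section{Index theorem on manifolds with non-compact boundary}\label{S:index}

In this section, we state the index formula precisely, record two identities for the heat supertrace, and combine them with Lemma~\ref{L:compare}.

\subsection{Index formula on a cobordism}

Let $M_j$, $K_j$ and $M'$ be as in Subsection~\ref{SS:eta}.

\begin{definition}[cf.\ {\cite[Definition~4.1 and Remark~4.2]{Shi24}}]\label{D:cob}
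A \emph{cobordism} between $M_0$ and $M_1$ is a complete spin manifold $W$ with $\p W=M_0\sqcup-M_1$ such that
\begin{enumerate}
\item the metric is a product near $\p W$ and induces the given metrics on $M_0$ and $M_1$;
\item the complement of a compact set $W_c\subset W$ is a Riemannian product $[0,b]\times M'$, with $\{0\}\times M'=M_0\setminus K_0$ and $\{b\}\times M'=M_1\setminus K_1$.
\end{enumerate}
It is a \emph{PSC-cobordism} if it has uniformly PSC. Its \emph{elongation} is
\[
\tW=\big((-\infty,0]\times M_0\big)\cup W\cup\big([b,\infty)\times M_1\big).
\]
\end{definition}

Points of $\tW\setminus W_c$ are written $(u,y)$, with $u\in\RR$ and $y$ in $M_0$ or $M_1$. Let $F$ be a unitary flat bundle over $W$. Parallel transport along $u$ puts $F$ and the spinor bundle in product form near $\p W$ and outside $W_c$. Both bundles thus extend to $\tW$. Let $D$ be the resulting graded Dirac operator on $\tW$, which is Fredholm by (F4). Let $A_j$ be the Dirac operator of $M_j$ twisted by $F|_{M_j}$. Signs are fixed as in \cite{Shi24}: on the half-cylinder over $M_j$,
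\begin{equation}\label{E:sign}
D^+=\cl(du)(\p_u+A_j).
\end{equation}

\begin{theorem}\label{T:index}
In this setting, $\eta(z;A_1,A_0)$ is regular at $z=0$, and the $L^2$-index of $D^+$ is
\[
\ind D^+=\rank F\int_W\hat A(W)+\frac12\,\eta(A_1,A_0).
\]
\end{theorem}

\begin{remark}\label{R:Ahat}
Outside $W_c$, the form $\hat A(\tW)$ is locally pulled back from $M_0$ or $M_1$. Its top-degree part is therefore supported in $W_c$, and the integral is finite.
\end{remark}

\subsection{Two identities for the heat supertrace}

Both identities are classical. We include the proofs, which also fix the signs. Let $P$ be the orthogonal projection onto $\ker D$.

\begin{lemma}\label{L:flux}
For $\phi\in C_c^\infty(\tW)$,
\[
\Str(\phi P)-\rank F\int_{\tW}\phi\,\hat A(\tW)
=\frac12\lim_{\varepsilon\to0}\int_\varepsilon^\infty\Str\big(\cl(d\phi)De^{-tD^2}\big)\,dt.
\]
In particular, the limit exists.
\end{lemma}

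\begin{proof}
Put $E=e^{-tD^2/2}$. The operators $\phi DE$ and $D\phi DE$ are of trace class by (F2). The bounded operator $E$ is even, and the bounded operator $DE$ is odd. Hence
\[
\Str(D\phi DE\cdot E)=\Str(DE\cdot\phi DE)=-\Str(\phi DE\cdot DE).
\]
Since $\cl(d\phi)=D\phi-\phi D$, it follows that
\[
\Str\big(\cl(d\phi)De^{-tD^2}\big)=-2\Str\big(\phi D^2e^{-tD^2}\big)=2\,\frac{d}{dt}\Str\big(\phi e^{-tD^2}\big).
\]
Now integrate in $t$. As $t\to\infty$, the operator $\phi e^{-tD^2}=\phi e^{-D^2}\cdot e^{-(t-1)D^2}$ tends to $\phi P$ in trace norm, by (F2) and (F4). The limit as $t\to0$ is given by (F3).
\end{proof}

Let $D_j$ be the Dirac operator on the full cylinder $\RR\times M_j$, graded as in \eqref{E:sign}. It is invertible by (F4).

\begin{lemma}\label{L:cyl}
For every covector $\xi$ at a point $x=(u,y)$ of $\RR\times M_j$,
\[
\str\big(\cl(\xi)\,(D_je^{-tD_j^2})(x,x)\big)=-(\pi t)^{-1/2}\,\xi(\p_u)\,\tr\,(A_je^{-tA_j^2})(y,y).
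\]
\end{lemma}

\begin{proof}
Identify the two half-spinor bundles by $\cl(du)$. Then
\[
D_j=\begin{pmatrix}0&-\p_u+A_j\\ \p_u+A_j&0\end{pmatrix},\qquad
\cl(\xi)=\begin{pmatrix}0&-\xi(\p_u)+\gamma\\ \xi(\p_u)+\gamma&0\end{pmatrix},
\]
where $\gamma$ is Clifford multiplication on $M_j$ by the tangential part of $\xi$. Thus $e^{-tD_j^2}=e^{t\p_u^2}\otimes e^{-tA_j^2}$ on each half. On the diagonal, the kernel of $e^{t\p_u^2}$ equals $(4\pi t)^{-1/2}$, and that of $\p_ue^{t\p_u^2}$ vanishes. Hence
\[
(D_je^{-tD_j^2})(x,x)=(4\pi t)^{-1/2}\begin{pmatrix}0&a\\a&0\end{pmatrix},\qquad a=(A_je^{-tA_j^2})(y,y).
\]
In the supertrace of the product the terms containing $\gamma$ cancel, and what remains is $-2(4\pi t)^{-1/2}\xi(\p_u)\tr a$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:index}}

\begin{proof}
Consider the compact neighbourhood
\[
Q=W_c\cup\{(u,y):-3\le u\le b+3,\ r(y)\le3\}
\]
of $W_c$ in $\tW$. Divide its complement into
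\[
\Omega_0=\{u<0\}\setminus Q,\qquad\Omega_1=\{u\ge0\}\setminus Q.
\]
Put $T_0=[0,\infty)\times K_0$ and $T_1=(-\infty,b]\times K_1$. Then $(\RR\times M_j)\setminus T_j$ is an open subset of $\tW$ on which $D=D_j$. It contains $\Omega_j$, and $\dist(\Omega_j,T_j)\ge3$ in $\RR\times M_j$. So Lemma~\ref{L:compare}(b) applies, with the coordinate $b-u$ when $j=1$, and gives
\begin{equation}\label{E:ends}
\big\|\one_{\Omega_j}\big(De^{-tD^2}-D_je^{-tD_j^2}\big)\one_{\Omega_j}\big\|_1\le Ce^{-ct},\qquad t>0,\ j=0,1.
\end{equation}

Next we choose the cut-off functions. Since $M_0$ is complete, there are compactly supported smooth functions $\alpha_k:M_0\to[0,1]$, equal to $1$ on $\{r\le3\}$, with $\alpha_k\to1$ pointwise and $\|d\alpha_k\|_\infty\to0$. We regard them also as functions on $M_1$, equal to $1$ on $K_1$. Fix a compactly supported smooth $\beta:\RR\to[0,1]$ equal to $1$ on $[-3,b+3]$, and put $\beta_k(u)=\beta(u/k)$ for $k\ge1$. Define $\phi_k\in C_c^\infty(\tW)$ by
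\[
\phi_k=1\ \text{ on }W_c,\qquad\phi_k(u,y)=\beta_k(u)\alpha_k(y)\ \text{ elsewhere}.
\]
Then $\phi_k=1$ and $d\phi_k=0$ on $Q$. Moreover, $\phi_k\to1$ pointwise and $\|d\phi_k\|_\infty\to0$.

Since $d\phi_k$ vanishes outside $\Omega_0\sqcup\Omega_1$, the estimate \eqref{E:ends} yields
\begin{multline*}
\Str\big(\cl(d\phi_k)De^{-tD^2}\big)\\
=\sum_{j=0,1}\int_{\Omega_j}\str\big(\cl(d\phi_k)\,(D_je^{-tD_j^2})(x,x)\big)\,dx
+O\big(\|d\phi_k\|_\infty\,e^{-ct}\big),
\end{multline*}
uniformly in $k$ and $t$. We evaluate the sum by Lemma~\ref{L:cyl}, using $\p_u\phi_k=\beta_k'\alpha_k$. The function $\beta_k'$ has integral $1$ over $\{u<-3\}$, which belongs to $\Omega_0$. It has integral $-1$ over $\{u>b+3\}$, which belongs to $\Omega_1$. It vanishes in between. So the sum equals
\[
(\pi t)^{-1/2}\Big(\Tr\big(\alpha_kA_1e^{-tA_1^2}\big)-\Tr\big(\alpha_kA_0e^{-tA_0^2}\big)\Big)=(\pi t)^{-1/2}\Tr(\alpha_kH_t).
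\]
By \eqref{E:tail}, $|\Tr((1-\alpha_k)H_t)|\le Ce^{-ct}$ for all $k$. For fixed $t$ this trace tends to $0$, because $H_t$ is of trace class and $\alpha_k\to1$ strongly. By dominated convergence,
\begin{equation}\label{E:limit}
\Str\big(\cl(d\phi_k)De^{-tD^2}\big)=(\pi t)^{-1/2}\Tr H_t+R_k(t),
\end{equation}
where $R_k\in L^1(0,\infty)$ and $\|R_k\|_{L^1}\to0$ as $k\to\infty$.

Insert \eqref{E:limit} into Lemma~\ref{L:flux}. This shows first that the limit in Remark~\ref{R:eta} exists, so the relative eta function is regular at $0$. By Remarks~\ref{R:eta} and~\ref{R:Ahat}, the identity then reads
\[
\Str(\phi_kP)-\rank F\int_W\hat A(W)=\frac12\,\eta(A_1,A_0)+\frac12\int_0^\infty R_k(t)\,dt.
\]
Let $k\to\infty$. Since $P$ has finite rank, $\Str(\phi_kP)\to\Str P=\ind D^+$, and the theorem follows.
\end{proof}

\begin{corollary}\label{C:psc}
If $W$ is a PSC-cobordism, then $\eta(A_1,A_0)=-2\rank F\int_W\hat A(W)$.
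\end{corollary}

\begin{proof}
In this case $D$ is invertible by (F4), so the index is zero.
\end{proof}

\section{Uniformly PSC metrics on connected sums}\label{S:sum}

In this section, we apply Corollary~\ref{C:psc} to cobordisms built from the trace of a connected sum.

We use the following form of the surgery theorem, due to Gajer \cite{Gajer} and Carr \cite{Carr}; see Walsh \cite{Walsh} for a detailed proof. Let $(Y,g)$ have PSC and dimension at least $3$, and let $U$ be a neighbourhood of two points of $Y$. Then the trace of the $0$-surgery at these points has a PSC metric which is a product near the boundary, restricts to $g$ on $Y$, and equals $du^2+g$ on $[0,b]\times(Y\setminus U)$. The references take $Y$ closed, but the construction involves only $U$.

Let $(N,h)$ be a closed connected PSC manifold of odd dimension at least $3$. Let $(N',h')$ be a connected manifold without boundary, of the same dimension and with uniformly PSC. The construction above gives a PSC-cobordism from $(N,h)\sqcup(N',h')$ to $N\#N'$. The metric it induces on $N\#N'$ is a Gromov--Lawson connected sum metric, denoted by $h\#h'$.

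Fix unitary flat bundles $F^+,F^-$ of equal rank over $N$, and let $A_h^\pm$ be the corresponding Dirac operators. The \emph{rho invariant} of $h$ is
\[
\rho(h)=\eta(A_h^+)-\eta(A_h^-).
\]
We extend $F^\pm$ by trivial bundles over $N'$ and over the $1$-handle. They then become flat bundles over the cobordism, and in particular over $N\#N'$.

\begin{theorem}\label{T:sum}
Let $h_0,h_1$ be PSC metrics on $N$. Suppose that $h_0\#h'$ and $h_1\#h'$ are joined by a PSC-cobordism over which $F^+$ and $F^-$ extend as unitary flat bundles. Then $\rho(h_0)=\rho(h_1)$.
\end{theorem}

\begin{proof}
Attach the two surgery cobordisms to the ends of the given one, reversing the second. The result is a PSC-cobordism $W$ from $(N,h_0)\sqcup(N',h')$ to $(N,h_1)\sqcup(N',h')$ over which $F^\pm$ extend. In $\Tr H_t$ the two contributions of $N'$ cancel, so the relative eta invariant is a difference of ordinary eta invariants of $N$. By Corollary~\ref{C:psc},
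\[
\eta(A_{h_1}^\pm)-\eta(A_{h_0}^\pm)=-2\rank F^\pm\int_W\hat A(W).
\]
The right side is the same for both signs, so $\rho(h_1)=\rho(h_0)$.
\end{proof}

\begin{remark}
Under the hypotheses on $N$ in \cite[Theorem~5.8]{Shi24}, Botvinnik--Gilkey \cite{BG} provide bundles $F^\pm$ and infinitely many PSC metrics with distinct rho invariants. Theorem~\ref{T:sum} then gives the non-cobordism statement of that theorem, with no assumption of bounded geometry on $N'$.
\end{remark}

\end{document}
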